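\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{\bf One-dimensional Euler--Fourier Equations with Temperature Dependent Heat Conductivity and Large Discontinuous Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional equations of an inviscid, heat conducting ideal gas. For periodic initial density and velocity of arbitrarily large total variation, we construct an entropy solution which exists for all time, stays away from vacuum, and tends to equilibrium. The adiabatic exponent is assumed close to one at fixed thermal diffusivity, and the initial temperature close to a constant. This answers a question of Serre in a regime of Nishida--Smoller type.\\

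\noindent{\bf A.M.S. Mathematics Subject Classification:} 35Q31, 35L65, 35M31, 35D30, 76N10
\end{abstract}

\tableofcontents

\section{Introduction and main result}

A gas which conducts heat but has no viscosity, moving in one space dimension, obeys the Euler--Fourier system
\begin{equation}\label{EF}
\left\{
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+(\rho u^2+p)_x&=0,\\
(\rho\mathcal E)_t+(\rho u\mathcal E+pu)_x&=(\kappa\theta_x)_x .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. We consider an ideal polytropic gas with adiabatic exponent $\gamma>1$ and gas constant $1$. Its pressure, specific total energy and specific entropy are
\[
p=\rho\theta,\qquad \mathcal E=\frac{\theta}{\gamma-1}+\frac{u^2}2,\qquad s=\frac{\ln\theta}{\gamma-1}-\ln\rho .
\]
In kinetic theory the heat conductivity depends on the temperature and is proportional to the specific heat $1/(\gamma-1)$, cf. \cite{CC}. Accordingly we take
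\begin{equation}\label{kappa}
\kappa=\frac{\chi(\theta)}{\gamma-1},
\end{equation}
where $\chi$ is a given smooth positive function on $(0,\infty)$, for instance a power of $\theta$. Thus the thermal diffusivity is held fixed when $\gamma$ varies.

When viscosity is added to (\ref{EF}), large solutions are global \cite{KS}. Without it, heat conduction only damps weak waves. Small smooth data give global smooth solutions \cite{Ka,Sl}, and there are perturbative stability results for wave patterns \cite{FM,GLWX}. Steep data, however, break down, as shown for the equations of thermoelasticity in \cite{DH2}. One must therefore allow shocks, across which $\rho,u,\theta_x$ jump while $\theta$ remains continuous.

If $\kappa=0$, large solutions with shocks are known for $\gamma$ near $1$ \cite{N,NS,Liu,Te}. For $\kappa>0$ in two and three dimensions, convex integration gives infinitely many weak solutions \cite{CFK}. The construction of a global-in-time theory for the one-dimensional system (\ref{EF}) is the first of Serre's five open problems \cite{Se}. We know of no global existence theorem for (\ref{EF}) in a class of data containing jumps. The purpose of this paper is to prove one, with no restriction on the size of the jumps.

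We work on $\T=\mathbb R/\mathbb Z$ and prescribe $(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)$. After a choice of frame and of units,
\begin{equation}\label{norm}
\int_\T\rho_0\,dx=1,\qquad\int_\T\rho_0u_0\,dx=0,\qquad\int_\T\rho_0\Big(\theta_0+\frac{\gamma-1}{2}u_0^2\Big)dx=1 .
\end{equation}
An {\it entropy solution} is a distributional solution which is continuous in time with values in $L^1(\T)$, has $\ln\rho,u,\ln\theta$ bounded and $\theta_x\in L^2_{\rm loc}$, and satisfies
\begin{equation}\label{ent}
(\rho s)_t+(\rho us)_x\ge\Big(\frac{\kappa\theta_x}{\theta}\Big)_x+\frac{\kappa\theta_x^2}{\theta^2}.
\end{equation}

\begin{Theorem}\label{main}
For every $N\ge1$ there are constants $\delta_0,C_0>0$, depending only on $N$ and $\chi$, with the following property. Suppose that
\begin{itemize}
\item the data satisfy (\ref{norm}) and $\TV(\ln\rho_0)+\TV(u_0)\le N$;
\item $\theta_0$ is Lipschitz continuous and $\theta_0'$ has bounded variation;
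\item $\kappa$ is given by (\ref{kappa}), and
\begin{equation}\label{small}
\varpi:=\sqrt{\gamma-1}+\TV(\theta_0')\le\delta_0 .
\end{equation}
\end{itemize}
Then (\ref{EF}) has an entropy solution on $[0,\infty)\times\T$ with these data. For all $t\ge0$,
\begin{equation}\label{bounds}
\TV(\ln\rho(t))+\TV(u(t))\le C_0,\qquad \|\theta(t)-1\|_{L^\infty}+\TV(\theta_x(t))\le C_0\varpi ,
\end{equation}
and
\begin{equation}\label{asym}
\lim_{t\to\infty}\big(\|(\rho-1,u)(t)\|_{L^1}+\|\theta(t)-1\|_{L^\infty}\big)=0 .
\end{equation}
\end{Theorem}

\begin{Remark}\rm We comment on the scope of the theorem.
\begin{itemize}
\item The density and velocity may contain shocks of any strength. By (\ref{norm}) and (\ref{bounds}), the density is bounded above and below uniformly in time.
\item Any temperature perturbation of order $\sqrt{\gamma-1}$ in $W^{2,1}$ is admissible for $\gamma$ near $1$. This is the natural energy scaling.
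\item Serre asks for a theory of all data with finite energy and entropy. That problem remains open. We do not treat arbitrary $\gamma$, nor the limit $\gamma\to1$ with $\kappa$ and the period both fixed, and we do not prove uniqueness.
\end{itemize}
\end{Remark}

We now describe the proof. It builds on two earlier arguments.
\begin{itemize}
\item[(i).] Liu, Yang, Zhao and Zou \cite{LYZZ} obtained large smooth solutions of the Navier--Stokes equations with temperature dependent viscosity. They assume {\it a priori} that $\theta$ is nearly constant, and treat the terms containing $\theta_t,\theta_x$ as errors in a large-data estimate for the isothermal system. They then recover the assumption from the energy equation, in which the mechanical terms carry the factor $\gamma-1$. We take this plan from them. Their isothermal estimate, due to Kanel', rests on viscosity and is not available here.
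\item[(ii).] For the isothermal Euler equations, Nishida \cite{N} found that the total strength of the waves does not increase, however large it is. Source terms of bounded variation can be included by fractional steps \cite{DH1,PRV}.
\end{itemize}

In the variables $(\ln\rho,u/\sqrt\theta)$, the first two equations of (\ref{EF}) become the isothermal system, with speeds multiplied by $\sqrt\theta$ and a source linear in $(\theta_t,\theta_x)$. So Nishida's estimate can replace that of Kanel' in (i), provided that
\begin{equation}\label{need}
\int_0^T\big(\|\theta_t\|_{BV}+\|\theta_x\|_{BV}\big)dt
\end{equation}
is small. There are two obstacles.

The first is that $\theta$ solves a parabolic equation with discontinuous coefficients, forced by a measure concentrated on the shocks. For a general measure, (\ref{need}) is infinite. Our main observation is that this measure is carried by fronts whose weights and speeds change by a finite total amount. After its jumps are subtracted, $\theta_t$ then solves a parabolic equation whose right-hand side is a finite measure in space-time. The subtraction is in the spirit of the effective viscous flux \cite{Ho}, and the resulting equation is handled by the method of Boccardo and Gallou\"et \cite{BG}.

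The second obstacle is that (\ref{need}) is small only on bounded time intervals. We show that within a fixed time the spreading of rarefactions brings the total variation back below its initial bound, so that the construction can be restarted. This adapts the ideas of Glimm and Lax \cite{GL} and of Bressan and Colombo \cite{BC} to large waves with sources.

Section 2 contains the reformulation, the wave interactions and the parabolic lemma. The approximate solutions are constructed and estimated in Section 3. Theorem \ref{main} is proved in Section 4.

\vskip2mm
\noindent{\bf Notations:} We put $\ve=\gamma-1\le1$. $\TV$ is the variation over one period, $\|\cdot\|_{BV}=\|\cdot\|_{L^\infty}+\TV$, and $\|\cdot\|_q$ is the norm of $L^q(\T)$. For a measure on $\T$, $\|\cdot\|_1$ is its total mass. Functions of bounded variation in $x$ are taken right continuous. At a jump with left and right values $f_l,f_r$, we write $[f]=f_r-f_l$ and $\bar f=(f_l+f_r)/2$. Positive and negative parts are $f^\pm$. All constants may depend on $\chi$, but never on $\gamma$.

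\section{Preliminaries}

We begin by rewriting the equations. Set
\[
c=\sqrt\theta,\qquad h=\ln\rho,\qquad U=u/c,\qquad V=(h,U),\qquad K=\int_1^\theta\chi(r)\,dr .
\]
For smooth solutions, the first two equations of (\ref{EF}) read
\[
h_t+c(Uh_x+U_x)=S_1,\qquad U_t+c(UU_x+h_x)=S_2,
\]
where
\[
S=S(V,\theta)=\Big(-Uc_x,\ -(2+U^2)c_x-U\frac{c_t}{c}\Big).
\]
To express this for discontinuous solutions we use four pairs of functions of $V$:
\[
\begin{aligned}
(\Psi_1,\Phi_1)&=(\rho,\ \rho U),&(\Psi_2,\Phi_2)&=(\rho U,\ \rho U^2+\rho),\\
(\Psi_3,\Phi_3)&=(\tfrac12\rho U^2,\ \tfrac12\rho U^3+\rho U),\quad&(\Psi_4,\Phi_4)&=(\Psi_3+\rho h,\ \Phi_3+\rho Uh).
\end{aligned}
\]
Let $E_i=\Psi_i(V)_t+c\,\Phi_i(V)_x-D\Psi_i(V)\cdot S$.

\begin{Lemma}\label{equiv}
On $(0,T)\times\T$, let $V$ be bounded and of bounded variation. Let $\theta$ be positive and continuous up to the boundary, with $\theta_t\in L^2$ and $\theta_x\in L^\infty$. Suppose that for some finite measure $\F$,
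\begin{equation}\label{E}
E_1=E_2=0,\qquad E_3=c\F,\qquad E_4\le0,
\end{equation}
\begin{equation}\label{heat}
aK_t+bK_x=K_{xx}-\ve c^3\F,\qquad a=\frac{\rho}{\chi(\theta)},\quad b=\Big(1+\frac\ve2\Big)\frac{\rho cU}{\chi(\theta)} .
\end{equation}
Then $(\rho,u,\theta)$ satisfies (\ref{EF}) and (\ref{ent}).
\end{Lemma}

\begin{proof}
The usual product rule holds when one factor is a bounded $BV$ function and the other is continuous and in $W^{1,1}$. It gives
\[
\begin{aligned}
E_1&=\rho_t+(\rho u)_x, & \theta E_3&=(\tfrac12\rho u^2)_t+(\tfrac12\rho u^3+pu)_x-\tfrac12\rho u\theta_x,\\
cE_2&=(\rho u)_t+(\rho u^2+p)_x,\quad & E_4-E_3&=(\rho h)_t+(\rho uh)_x+\rho Uc_x .
\end{aligned}
\]
So mass and momentum are conserved, and (\ref{heat}) becomes
\[
(\rho\theta)_t+(\rho u\theta)_x+\ve\big(\tfrac12\rho u\theta_x+\theta E_3\big)=K_{xx}.
\]
This is $\ve$ times the energy equation. Dividing it by $\ve\theta$ and subtracting $E_4$, we obtain
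\[
(\rho s)_t+(\rho us)_x=\frac{K_{xx}}{\ve\theta}-E_4,
\]
which implies (\ref{ent}).
\end{proof}

Next we recall the waves of the isothermal system, which is the case $c\equiv1$. Define
\[
q(\alpha)=\alpha\quad(\alpha\ge0),\qquad q(\alpha)=2\sinh(\alpha/2)\quad(\alpha\le0).
\]
The function $q$ is concave and of class $C^2$, with $q'\ge1$ and $q(\alpha)\le\alpha$. A {\it $\pm$wave of strength $\alpha$} is a jump with
\begin{equation}\label{wave}
[h]=\pm\alpha,\qquad[U]=q(\alpha).
\end{equation}
It is a {\it shock} if $\alpha<0$ and a {\it rarefaction} if $\alpha>0$. We assign to it the speed
\begin{equation}\label{speed}
\lambda=U_l+e^{\alpha/2}\quad\text{($+$wave)},\qquad\lambda=U_r-e^{\alpha/2}\quad\text{($-$wave)}.
\end{equation}
For shocks and small rarefactions, $\lambda$ lies strictly between $U_l\pm1$ and $U_r\pm1$. Moreover $\pm(\lambda-U)>0$ on both sides.

Put $d_i=[\Phi_i]-\lambda[\Psi_i]$. For a shock, $\rho(U-\lambda)=\mp\sqrt{\rho_l\rho_r}$ on both sides, and therefore
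\begin{equation}\label{d}
d_1=d_2=0,\qquad d_3=\bar\rho\,[U],\qquad d_4=\sqrt{\rho_l\rho_r}\,(\sinh\alpha-\alpha).
\end{equation}
For a rarefaction these identities hold up to $O(\alpha^3)$. Taylor expansion also gives, for bounded states,
\begin{equation}\label{sqrt}
[\sqrt\rho\,(U+1)]-\lambda[\sqrt\rho\,]=
\begin{cases}\sqrt{\rho_l}\,\alpha+O(\alpha^2)&\text{for a $+$wave},\\ O(\alpha^2)&\text{for a $-$wave}.\end{cases}
\end{equation}

Every jump splits uniquely into a $-$wave $\alpha_-$ followed by a $+$wave $\alpha_+$, determined by $\alpha_+-\alpha_-=[h]$ and $q(\alpha_+)+q(\alpha_-)=[U]$. Considering the cases of equal and opposite signs, we see that
\begin{equation}\label{riem}
|\alpha_-|+|\alpha_+|\le|[h]|+|[U]| .
\end{equation}
The relations (\ref{wave}) are invariant under translations of $V$. Hence waves of opposite families cross with no change of strength. Two waves $\alpha,\beta$ of one family produce a wave $\alpha+\beta+\zeta$ of that family and a reflected wave $\zeta$, where $\zeta$ is the zero of
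\[
H(r)=q(r)+q(\alpha+\beta+r)-q(\alpha)-q(\beta).
\]
The following sharpening of Nishida's estimate is essentially that of \cite{AG}.

\begin{Lemma}\label{inter}
For each $R>0$ there are $k\in[\frac12,1)$ and $C>0$ such that the following holds, with $\langle\alpha\rangle=k\alpha^++\alpha^-$. If $|\alpha|,|\beta|\le R$ and $\beta<0$, then
\[
|\zeta|\le\min\{k|\alpha|,k|\beta|,C|\alpha\beta|\},\qquad
\langle\alpha+\beta+\zeta\rangle+\langle\zeta\rangle\le\langle\alpha\rangle+\langle\beta\rangle-(1-k)|\zeta| .
\]
Moreover $\zeta\ge0$ if $\alpha<0$, and $\zeta\le0$ if $\alpha>0$.
\end{Lemma}

\begin{proof}
We have $H'\ge2$ and $|H(0)|\le C|\alpha\beta|$, so $|\zeta|\le C|\alpha\beta|$. Let $m=\min\{|\alpha|,|\beta|\}$. Choose $k\in[\frac12,1)$ so that $H'\le2/(1-k)$ on $[-R,R]$.

If $\alpha<0$, then $H(0)\le0$ by concavity, and $H(m)=m-q(-m)\ge2m$. Thus $0\le\zeta\le km$, and the weighted sum decreases by exactly $(1-k)\zeta$.

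If $\alpha>0$, then $H(0)\ge0$ because $q'\ge1$, and $H(-m)\le-2m$ because $q(r)\le r$. Thus $-km\le\zeta\le0$. Since $\langle\alpha+\beta\rangle=\langle\alpha\rangle+\langle\beta\rangle-(1+k)m$, the weighted sum decreases by at least $(1+k)m-2|\zeta|\ge(1-k)|\zeta|$.
\end{proof}

The last lemma of this section will provide the bound on (\ref{need}).

\begin{Lemma}\label{para}
Let $A\ge1$ and $e>0$. On $(0,T)\times\T$, assume that
\begin{itemize}
\item $A^{-1}\le a\le A$, $|b|\le A$, and $b_t$ is a measure of mass at most $A$;
\item $a_t=a'+a''$, where $\sup_t\|a'(t)\|_1\le A$ and $|a''|\le\omega(dt)\,dx$ for a measure $\omega$ of mass at most $A$;
\item $f(t),g(t),g_1(t)$ are measures on $\T$ of mass at most $e$, and
\begin{equation}\label{transp}
f_t+g_x=\mu,\qquad g_t+(g_1)_x=\mu_1
\end{equation}
with space-time measures $\mu,\mu_1$ of mass at most $e$.
\end{itemize}
If $K_0'\in BV(\T)$, then the problem
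\begin{equation}\label{lin}
aK_t+bK_x=K_{xx}+f,\qquad K(0)=K_0,
\end{equation}
has exactly one solution with $K_t,K_x\in L^2$. It satisfies
\begin{equation}\label{paraest}
\sup_{t}\big(\|K_x\|_{BV}+\|K_t\|_1\big)+\int_0^T\|K_t\|_{BV}\,dt\le C(A,T)\big(\TV(K_0')+e\big),
\end{equation}
where $C(A,T)$ is nondecreasing in $T$.
\end{Lemma}

\begin{proof}
The difference of two solutions has $K_{xx}\in L^2$. Multiplying its equation by $K_t$ and using Gronwall's inequality gives uniqueness.

For existence it suffices to prove (\ref{paraest}) when all the data are smooth. Indeed, for $t>T$ we freeze $a,b,f$ and put $g=g_1=0$. We then mollify everything with a kernel that uses only later times. The hypotheses persist, with $2e$ in place of $e$. Since $\|K_t\|_2^2\le\|K_t\|_1\|K_t\|_{BV}$, the bound (\ref{paraest}) controls $K_t$ in $L^2$, and we can pass to the limit in (\ref{lin}).

So let the data be smooth. Define $\Gamma$ by
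\[
\Gamma_x=g-\int_\T g\,dx,\qquad\int_\T\Gamma\,dx=0 .
\]
By the second identity in (\ref{transp}), $\sup_t\|\Gamma\|_{BV}+\int_0^T\|\Gamma_t\|_1dt\le Ce$. Put $W=K_t-\Gamma$ and differentiate (\ref{lin}) in $t$. By the first identity in (\ref{transp}), the term $g_x$ cancels:
\begin{equation}\label{W}
(aW)_t-W_{xx}=G:=\mu-(a\Gamma)_t-b_tK_x-b(W_x+\Gamma_x).
\end{equation}
Let $y(t)=\|aW(t)\|_1$. Then $y(0)\le C(\TV(K_0')+e)$, and $y'\le\|G\|_1$ by Kato's inequality.

At a fixed time, $K_x$ vanishes somewhere and solves the ordinary differential equation $K_{xx}-bK_x=aW+a\Gamma-f$. Therefore
\begin{equation}\label{Kx}
\|K_x\|_{BV}\le C(y+e).
\end{equation}
Consequently, on every interval $I=[t',t'']$,
\begin{equation}\label{G}
\int_I\|G\|_1dt\le Ce+C\int_I\|b_t\|_1\,y\,dt+A\int_I\|W_x\|_1dt .
\end{equation}

We claim that, if $|I|\le1$,
\begin{equation}\label{BG}
\int_I\|W_x\|_1dt\le C|I|^{1/3}\Big(y(t')+\int_I\|G\|_1dt\Big).
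\end{equation}
This is a statement about the linear equation $(aW)_t-W_{xx}=G$, so we may normalize the bracket to be $1$. Then $y\le1$ on $I$.

Let $B(0)=B'(0)=0$ and $B''(r)=(1+|r|)^{-3/2}$, and put $\psi=(1+|W|)^{1/4}$. Then
\[
|B'|\le2,\qquad0\le B(W)\le2|W|,\qquad0\le WB'(W)-B(W)\le2\psi^2,
\]
and $\|\psi\|_4\le C$ on $I$. Multiply (\ref{W}) by $B'(W)$ and use
\[
(aW)_tB'(W)=(aB(W))_t+a_t\big(WB'(W)-B(W)\big).
\]
The splitting of $a_t$ yields
\[
16\int_I\|\psi_x\|_2^2\,dt\le2+2A\int_I\|\psi\|_\infty^2dt+2A\sup_I\|\psi\|_2^2 .
\]
On the other hand,
\[
\|\psi\|_\infty^3\le\|\psi\|_3^3+3\|\psi\|_4^2\|\psi_x\|_2\le C(1+\|\psi_x\|_2).
\]
Hence $\int_I\|\psi_x\|_2^2dt\le C$. Finally,
\[
\|W_x\|_1=4\int_\T\psi^3|\psi_x|\,dx\le4\|\psi\|_\infty\|\psi\|_4^2\|\psi_x\|_2\le C(1+\|\psi_x\|_2)^{4/3},
\]
and H\"older's inequality in time gives (\ref{BG}).

If $|I|$ is below a constant depending only on $A$, then (\ref{G}) and (\ref{BG}) give
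\[
y(t'')\le y(t')+\int_I\|G\|_1dt\le2y(t')+Ce+C\int_I\|b_t\|_1\,y\,dt .
\]
Apply Gronwall's inequality on finitely many such intervals. This bounds $\sup y$ and $\int_0^T\|G\|_1dt$ by $C(\TV(K_0')+e)$. Now (\ref{paraest}) follows from (\ref{Kx}), (\ref{BG}) and $K_t=W+\Gamma$.
\end{proof}

\section{A priori estimates}

Fix $M,T\ge1$. In this section the data satisfy (\ref{norm}) and
\begin{equation}\label{data}
\TV(h_0)+\TV(U_0)\le M,\qquad\ve+\|\theta_0-1\|_\infty+\TV(\theta_0')\le\eta,
\end{equation}
where $\eta$ is small. Unless otherwise indicated, $C$ depends on $M$ but not on $T$.

We construct approximate solutions $(V,\theta)=(V^\nu,\theta^\nu)$ by front tracking, cf. \cite{Br}. Let $\nu>0$ be small with $T/\nu$ an integer, and put $t_n=n\nu$.

To {\it sample} a function on $\T$ is to choose a partition of mesh at most $\nu$ and replace the function on each cell by its value at the left endpoint. This increases neither the supremum nor the variation, and the error in $L^1$ is at most $\nu$ times the variation. To {\it resolve} a jump is to split it into a $-$wave and a $+$wave, and to divide rarefactions into pieces of strength at most $\nu$. The resulting jumps are called {\it active fronts}.

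At $t=0$ we sample $V_0$, resolve its jumps, and put $\theta=\theta_0$. Given the approximation at time $t_n$, let $\theta^n=\theta(t_n,\cdot)$ and $c^n=\sqrt{\theta^n}$, and proceed in three steps.

\medskip
\noindent{\it Step 1: fronts.} On $(t_n,t_{n+1})$ each active front moves according to $\dot x=c^n(x)\lambda$, with $\lambda$ given by (\ref{speed}). In the coordinate $\int dx/c^n$ this is a straight line.
\begin{itemize}
\item Fronts of opposite families cross with their strengths unchanged.
\item When fronts $\alpha,\beta$ of one family meet, they are replaced by an active front $\alpha+\beta+\zeta$ and, on its right, an {\it idle front}. The latter carries the jump (\ref{wave}) of the reflected wave $\zeta$.
\item An idle front moves according to $\dot x=\Lambda c^n(x)$, where $\Lambda=\Lambda(M)$ exceeds all wave and characteristic speeds. It passes through other fronts without changing any jump.
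\end{itemize}
Fronts of strength zero are deleted. As usual, we perturb the active speeds so that fronts meet only in pairs and never at the times $t_n$. The perturbations preserve the strict inequalities stated after (\ref{speed}), and their sum over all fronts is at most $\nu$.

Two rarefactions of one family never meet. By Lemma \ref{inter}, active rarefactions therefore keep strength at most $\nu$. Fronts of opposite families meet only with the $+$front on the left. Each collision within a family lowers the number of active fronts. It follows that there are finitely many collisions in $(t_n,t_{n+1})$.

\medskip
\noindent{\it Step 2: temperature.} Let $x_\alpha(t)$ be the position of the front $\alpha$, and set
\[
\F^\nu(t)=\sum_{\alpha\ \rm active}\bar\rho\,[U]\,\delta_{x_\alpha(t)}.
\]
Continue $K$, and hence $\theta$, to $[t_n,t_{n+1}]$ by solving (\ref{lin}) with
\begin{equation}\label{coef}
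a=\frac\rho{\chi(\theta^n)},\qquad b=\Big(1+\frac\ve2\Big)\frac{\rho c^nU}{\chi(\theta^n)},\qquad f=-\ve(c^n)^3\F^\nu .
\end{equation}

\noindent{\it Step 3: sources.} Sample the function
\[
\widetilde S^{n+1}=\int_{t_n}^{t_{n+1}}S\big(V(t_{n+1}-),\theta(t)\big)\,dt
\]
on a partition whose nodes avoid the fronts. Add the result $S^{n+1}$ to $V(t_{n+1}-)$. The strengths of the existing fronts are not affected. Resolve the new jumps and the idle fronts, which thereby become active.

\medskip
Define
\[
\HH(t)=\sup_{[0,t]}\big(\|\theta-1\|_\infty+\|\theta_x\|_{BV}+\|\theta_t\|_1\big)+\int_0^t\|\theta_t\|_{BV}\,dt',
\]
omitting $\theta_t$ if $t=0$. We make the {\it a priori} assumption
\begin{equation}\label{apriori}
\HH(t_n)\le\sigma,\qquad\sigma T\le\sigma_0 .
\end{equation}
Let $\sigma_j=\int_{t_{j-1}}^{t_j}(\|\theta_t\|_{BV}+\|\theta_x\|_{BV})dt$, so that $\sum_{j\le n}\sigma_j\le2\sigma T$.

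We record the changes of strength in a space-time measure $\Omega$. It has mass $|\zeta|$ at each collision within a family, and mass $|\alpha|$ at the birth of each active front $\alpha$ at a time $t_j>0$.

\begin{Lemma}\label{hyp}
There is $\sigma_0=\sigma_0(M)\in(0,\frac12]$ such that, under (\ref{apriori}) and for $\nu$ small, the following bounds hold on $[0,t_{n+1})$:
\begin{gather}
\sum_\alpha|\alpha|+\|V\|_{BV}\le C,\qquad\text{\rm mass of }\Omega\le C,\qquad\|V(t)-V(t')\|_1\le C(|t-t'|+\nu),\label{h1}\\
\int\sum_{\rm idle}|\zeta|\,dt\le C\nu,\qquad\int\sum_{\rm active}|\alpha|^3dt\le C,\qquad\sum_{\rm collisions}|\alpha\beta|\le CT .\label{h2}
\end{gather}
The last sum includes the crossings with idle fronts.
\end{Lemma}

\begin{proof}
We show by induction over the collisions and time steps that
\begin{equation}\label{ind}
\sum_\alpha|\alpha|\le2M+2,\qquad\frac12\le\int_\T\rho\,dx\le2,\qquad\Big|\int_\T\rho U\,dx\Big|\le1 ,
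\end{equation}
where the sum includes the idle fronts. These inequalities imply $\|V\|_{BV}\le C$. As long as they hold,
\begin{equation}\label{S}
\|\widetilde S^j\|_{BV}+\|S^j\|_{BV}\le C\sigma_j,\qquad\|S^j-\widetilde S^j\|_1\le C\nu\sigma_j,\qquad\|S^j\|_1\le C\nu .
\end{equation}

Apply Lemma \ref{inter} with $R=2M+2$. The sum $\sum\langle\alpha\rangle$ is initially at most $M$, by (\ref{riem}). It drops by at least $(1-k)|\zeta|$ at a collision within a family, and rises by at most $C\sigma_j$ at $t_j$. For $\sigma_0$ small, therefore,
\[
\sum_\alpha\langle\alpha\rangle+(1-k)\sum_{\text{past collisions}}|\zeta|\le M+1 .
\]
This gives the first inequality of (\ref{ind}) and the bound on $\Omega$. An idle front lives for a time at most $\nu$, which gives the first bound in (\ref{h2}).

On $(t_j,t_{j+1})$ we have
\[
\Psi_i(V)_t+c^j\Phi_i(V)_x=\sum_\alpha c^j\big([\Phi_i]-\lambda[\Psi_i]\big)\delta_{x_\alpha(t)},
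\]
where $\lambda$ is the speed actually used. By (\ref{d}), and up to errors of total space-time mass $CT\nu$, the right-hand side equals
\begin{equation}\label{cons}
0\quad(i=1,2),\qquad c^j\F^\nu\quad(i=3),\qquad\sum_{\rm shocks}c^jd_4\,\delta_{x_\alpha(t)}\quad(i=4).
\end{equation}
Integrate in $x$ and $t$, using $|c^j_x|\le C\sigma$ and (\ref{S}). For $i=1,2$ we find that $\int\rho$ and $\int\rho U$ change by at most $CT(\sigma+\nu)$. Initially they equal $1$ and $0$ up to $C(\sigma+\nu)$, by (\ref{norm}). This closes the induction. For $i=4$ we obtain the second bound in (\ref{h2}), since $d_4\le-|\alpha|^3/C$ for shocks. The continuity estimate in (\ref{h1}) follows from the bound on the speeds and (\ref{S}).

It remains to bound $\sum|\alpha\beta|$. We use a decomposition into paths, as in \cite{As}. By Lemma \ref{inter}, $|\alpha+\beta+\zeta|\le|\alpha|+|\beta|$. We can therefore attach weights to finitely many paths, each starting at the birth of an active front and following its successors for some time, so that $|\alpha|$ is the sum of the weights of the paths through $\alpha$. The total weight is at most $M$ plus the mass of $\Omega$.

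Two paths of one family collide at most once, since they stay together afterwards. Two paths of opposite families cross at most $CT$ times, since the speeds are bounded and all crossings have the same direction. An idle front meets each path at most once when $\nu$ is small. Summing the products of the weights completes the proof.
\end{proof}

We can now recover the assumption (\ref{apriori}). The small factor comes from the $\ve$ in $f$.

\begin{Lemma}\label{temp}
There is $C_*=C_*(M,T)\ge2$ such that, if (\ref{apriori}) holds and $\eta$ is small depending on $M$ and $T$, then Step 2 can be carried out and $\HH(t_{n+1})\le C_*\eta$.
\end{Lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{para} on $(0,t_{n+1})$. Between the times $t_j$, the derivatives $a_t,b_t$ are carried by the fronts and have mass at most $C$ at each time. At $t_j$, the functions $a,b$ jump by at most $C\sigma_j$ in $L^\infty$. So the first two hypotheses hold with $A=A(M,T)$.

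Write $f=\sum\varphi_\alpha\delta_{x_\alpha}$, and set
\[
g=\sum\varphi_\alpha\dot x_\alpha\delta_{x_\alpha},\qquad g_1=\sum\varphi_\alpha\dot x_\alpha^2\delta_{x_\alpha}.
\]
These three measures have mass at most $C\ve$ at each time. The identities (\ref{transp}) hold with $\mu$ and $\mu_1$ consisting of the changes of the weights $\varphi_\alpha$ and $\varphi_\alpha\dot x_\alpha$ along the active fronts and at their endpoints.

Apart from the perturbations of the speeds, which contribute at most $C\ve\nu$, each weight has the form
\[
\ve\,c^j(x_\alpha)^l\;\Xi(V_l,\alpha),\qquad l=3\text{ or }4 .
\]
Here $\Xi$ depends on the family, is of class $C^2$, and satisfies $\Xi(V,0)=0$. The changes are bounded as follows.
\begin{itemize}
\item Along a front, the rate of change is at most $C\ve\sigma|\alpha|$.
\item At a crossing, $V_l$ changes by $O(|\beta|)$, so the weight changes by at most $C\ve|\alpha\beta|$.
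\item At a collision within a family, the outgoing weight differs from the sum of the incoming ones by at most $C\ve(|\alpha\beta|+|\zeta|)$.
\item At $t_j$, an existing weight changes by at most $C\ve\sigma_j|\alpha|$, and a new weight is at most $C\ve|\alpha|$.
\end{itemize}
By Lemma \ref{hyp}, $\mu$ and $\mu_1$ have mass at most $CT\ve$.

Lemma \ref{para} now gives a solution on $[0,t_{n+1}]$. By uniqueness it extends the one already constructed. It obeys (\ref{paraest}) with right-hand side $C(M,T)\eta$, and hence $\|K\|_\infty\le C(M,T)\eta$ as well. For small $\eta$ we can invert $K(\theta)$. The bound on $\HH$ follows from $(\theta_t,\theta_x)=(K_t,K_x)/\chi(\theta)$.
\end{proof}

\begin{Corollary}\label{local}
If $\eta$ is small depending on $M$ and $T$, then a subsequence of $(V^\nu,\theta^\nu)$ converges to an entropy solution on $[0,T]\times\T$. It satisfies (\ref{E}), (\ref{heat}) and
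\[
\sup_t\big(\|V\|_{BV}+\|\F\|_1\big)\le C,\qquad\|V(t)-V(t')\|_1\le C|t-t'|,\qquad\HH(T)\le C_*\eta .
\]
\end{Corollary}

\begin{proof}
Take $\sigma=C_*\eta\le\sigma_0/T$. By Lemmas \ref{hyp} and \ref{temp} and induction on $n$, the approximations are defined on $[0,T]$ and satisfy all the above bounds.

By Helly's theorem and the Arzel\`a--Ascoli theorem, we may assume that $V^\nu(t)\to V(t)$ in $L^1$ for every $t$, and that $\theta^\nu\to\theta$ uniformly. The same uniform limit is attained by the frozen temperatures $\theta^j$. We may also assume that $\theta^\nu_t,\theta^\nu_x$ converge weakly in $L^2$, and that $\F^\nu\rightharpoonup\F$ as measures. Then (\ref{lin}) with (\ref{coef}) converges to (\ref{heat}).

Let $\phi$ be a test function. We claim that
\begin{multline*}
\int_\T\phi(t_j)\big(\Psi_i(V^\nu(t_j+))-\Psi_i(V^\nu(t_j-))\big)dx\\
=\int_{t_{j-1}}^{t_j}\!\int_\T\phi\,D\Psi_i(V^\nu)\cdot S(V^\nu,\theta^\nu)\,dx\,dt+O(\nu\sigma_j).
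\end{multline*}
Indeed, the Taylor remainder is $O(\|S^j\|_\infty\|S^j\|_1)$, and the sampling error is bounded in (\ref{S}). Replacing $\phi(t_j)$ and $V^\nu(t_j-)$ by their values at time $t$ costs $O(\nu\sigma_j)$, by (\ref{h1}).

The errors sum to $O(\nu)$. Since $S$ is linear in $(\theta_t,\theta_x)$, with strongly convergent coefficients, the source terms pass to the limit. Writing $c^j\Phi_x=(c^j\Phi)_x-c^j_x\Phi$, we obtain (\ref{E}) from (\ref{cons}). Lemma \ref{equiv} completes the proof.
\end{proof}

The bound on $\TV(V)$ in Corollary \ref{local} is larger than $M$, so it cannot be iterated. The next lemma removes this defect.

\begin{Lemma}\label{decay}
For each $M\ge1$ there is $T=T(M)$ such that, for $\eta$ small depending on $M$, the solution of Corollary \ref{local} satisfies
\[
\TV(h(\tau))+\TV(U(\tau))\le1
\]
for almost every $\tau$ in some interval $I\subset[1,T]$ of length one.
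\end{Lemma}

\begin{proof}
Let $T=m^2$, where the integer $m\ge2$ will be chosen at the end. By (\ref{h1}), after passing to a subsequence, there is an interval $[t_*,t_*+m]\subset[0,T]$ on which every $\Omega=\Omega^\nu$ has mass at most $C/m$. Put $I=[t_*+m-1,t_*+m]$.

Let $r_\pm=U\pm h$. By periodicity, $\TV(r_\pm)=2(\partial_xr_\pm)^+(\T)$. We estimate the positive variation of $r_+$. The argument for $r_-$ is the same, with the families interchanged and $U-1$ in place of $U+1$.

\medskip
\noindent{\it Jumps of the limit.} We use the slicing theorem for $BV$ functions \cite[Theorem 3.108]{AFP}: for almost every $\tau$, the jumps of $V(\tau,\cdot)$ are the points of the space-time jump set on the line $t=\tau$, with the same traces.

In (\ref{E}), the coefficient $c$ is continuous and $S$ is integrable. So for almost every $\tau$, each of these jumps satisfies $d_1=d_2=0$ and $d_4\le0$ for some speed $\lambda$. Such a jump is a shock (\ref{wave}), and hence
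\begin{equation}\label{jump}
[r_+]=q(\alpha)\pm\alpha\le0 .
\end{equation}
Fix such a $\tau\in I$ which is not a time step or a collision time of any approximation. By Helly's theorem, we may assume that $V^\nu(\tau)\to V(\tau)$ outside a countable set.

\medskip
\noindent{\it Characteristic tubes.} Consider one approximation on $[t_*,\tau]$, lifted to the real line. From each point draw the forward $+$characteristic as follows. Where $V$ is constant, it solves $\dot x=c^j(x)(U+1)$. It crosses $-$fronts and idle fronts. When it meets an active $+$front, it follows that front and its successors for as long as there are any. At the birth of several $+$fronts it takes the leftmost one. Every active $+$front is continued by the same rules.

These curves may merge, but they never cross. Let $\pi(t,x)$ be the position at time $\tau$ of the curve through $(t,x)$. It is nondecreasing in $x$, and each active $+$front has a definite value of $\pi$.

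For $\xi\in\mathbb R$ put $X_\xi(t)=\inf\{x:\pi(t,x)\ge\xi\}$. Then $X_\xi$ is Lipschitz, $X_\xi(\tau)=\xi$, and no $+$characteristic crosses $X_\xi$. Moreover, $\pi$ is constant near each interior point of a $+$shock. Hence, for almost every $t$, the curve $X_\xi$ either is a characteristic in a region of constant state or runs along a $+$rarefaction front. In both cases
\begin{equation}\label{bdry}
\dot X_\xi=c^j(U+1)+O(\nu),
\end{equation}
with the value of $U$ taken on either side.

For a cell $J=[\xi,\xi')$, the {\it tube} of $J$ is the region between $X_\xi$ and $X_{\xi'}$. Let $n_J(t)$ be the sum of the signed strengths of the active $+$fronts with $\pi\in J$. These are the active $+$fronts inside the tube, except for at most two rarefactions on its boundary.

Let $\Omega_J$ be the mass of $\Omega$ that modifies or creates these fronts during $[t_*,\tau]$. Let $\mathfrak m^\nu(J)$ be $\Omega_J$ plus their total absolute strength at time $t_*$. Then
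\begin{equation}\label{net}
|n_J(t)-n_J(\tau)|\le\Omega_J,
\end{equation}
and their total absolute strength never exceeds $\mathfrak m^\nu(J)$.

The $\mathfrak m^\nu$ are measures on $\T$ of mass at most $C$, and we may assume that $\mathfrak m^\nu\rightharpoonup\mathfrak m$. Given $\delta\in(0,1)$, let $\mathcal A$ be the finite set of atoms of $\mathfrak m$ of mass at least $\delta$. Take a partition of $\T$ whose nodes avoid the atoms of $\mathfrak m$, the jumps of $V(\tau)$ and of all $V^\nu(\tau)$, and the points of non-convergence. Call a cell {\it good} if it does not meet $\mathcal A$. If the partition is fine enough, then $\mathfrak m^\nu(J)\le2\delta$ for all good cells and all small $\nu$.

\medskip
\noindent{\it Spreading.} Measure the width of a tube by
\[
z_J(t)=\int_{X_\xi(t)}^{X_{\xi'}(t)}\sqrt\rho\,dx .
\]
At $t_j$ it jumps by at most $C\sigma_jz_J$. Between the time steps, (\ref{bdry}) gives
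\[
z_J'=\sum_{\text{fronts inside}}c^j\Big([\sqrt\rho\,(U+1)]-\lambda[\sqrt\rho\,]\Big)+O(\sigma z_J+\nu).
\]
We evaluate the sum by (\ref{sqrt}). The weight $\sqrt\rho$ was chosen so that the $-$fronts contribute only quadratically.

Let $w_J(t)$ be the total absolute strength of all fronts inside the tube. The oscillation of $c^j\sqrt\rho$ across the tube is at most $C(w_J+\sigma)$. For a good cell, the $+$fronts have total strength at most $2\delta$. Therefore
\begin{equation}\label{spread}
z_J'\ge k_J(t)\,n_J(t)-C\Big((\delta+\sigma)w_J+\sum_{\text{$-$fronts inside}}\beta^2+\sum_{\text{idle inside}}|\zeta|+\sigma z_J+\nu\Big),
\end{equation}
where $1/C\le k_J(t)\le C$ and the first sum is over active fronts.

Integrate (\ref{spread}) over $[t_*,\tau]$, whose length is at least $m/2$. Sum over those good cells for which $n_J(\tau)>\Omega_J$, using (\ref{net}). We have $\sum_Jz_J\le C$ and $\sum_Jw_J\le C$. Also, by (\ref{h1}), (\ref{h2}) and the Cauchy--Schwarz inequality,
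\[
\int_{t_*}^\tau\sum\beta^2dt\le\Big(\int_{t_*}^\tau\sum|\beta|\,dt\Big)^{1/2}\Big(\int_{t_*}^\tau\sum|\beta|^3dt\Big)^{1/2}\le C\sqrt m .
\]
Since $\sum_J\Omega_J\le C/m$, it follows that, with the partition fixed,
\begin{equation}\label{pos}
\limsup_{\nu\to0}\sum_{J\ \rm good}n_J(\tau)^+\le C\big(m^{-1/2}+\sigma+\delta\big).
\end{equation}

\noindent{\it Conclusion.} Because $q(\alpha)\le\alpha$, the jump of $r_+$ is at most $2\alpha$ across a $+$front and at most $0$ across a $-$front. The idle fronts present at time $\tau$ were born after $t_*$, so their total strength is at most $C/m$. Thus (\ref{pos}) gives, for the limit solution,
\[
\sum_{J=[\xi,\xi')\ \rm good}\big(r_+(\tau,\xi')-r_+(\tau,\xi)\big)^+\le C\big(m^{-1/2}+\sigma+\delta\big).
\]
Refining the partition, we obtain the same bound for $(\partial_xr_+(\tau))^+(\T\setminus\mathcal A)$. By (\ref{jump}), the finite set $\mathcal A$ carries no positive variation.

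Let $\delta\to0$ and add the corresponding estimate for $r_-$. The result is
\[
\TV(h(\tau))+\TV(U(\tau))\le C\big(m^{-1/2}+\sigma\big),
\]
where $C$ depends only on $M$. Choose first $m$ large and then $\eta$, and hence $\sigma=C_*\eta$, small.
\end{proof}

\section{The proof of the main result}

We prove Theorem \ref{main} by a continuation argument. All constants now depend only on $N$ and $\chi$.

By (\ref{norm}), $\|u_0\|_\infty\le N$ and $\|\theta_0-1\|_\infty\le\TV(\theta_0')+\ve N^2$. Hence, for small $\delta_0$, the data satisfy (\ref{data}) with
\[
M=4N,\qquad\eta=L\varpi ,
\]
for any sufficiently large constant $L$. Fix $T=T(M)$ from Lemma \ref{decay} and $C_*=C_*(M,T)$ from Lemma \ref{temp}. We shall choose $L$ and then $\delta_0$.

Suppose that an entropy solution has been constructed on $[0,t_0]$, and that its value at $t_0$ satisfies (\ref{data}). This is true for $t_0=0$. The identities (\ref{norm}) are conserved, so Corollary \ref{local} continues the solution to $[0,t_0+T]$. We must find a time in $[t_0+1,t_0+T]$ at which (\ref{data}) holds again.

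The conservation laws and (\ref{ent}) give, for $t\le t_0+T$,
\begin{multline}\label{energy}
\int_\T\Big(\rho(\theta-1-\ln\theta)+\frac\ve2\rho u^2+\ve\rho\ln\rho\Big)(t)\,dx+\int_0^t\!\int_\T\frac{\chi\theta_x^2}{\theta^2}\,dx\,dt'\\
\le\int_\T\Big(\rho_0(\theta_0-1-\ln\theta_0)+\frac\ve2\rho_0u_0^2+\ve\rho_0\ln\rho_0\Big)dx\le C\varpi^2 .
\end{multline}
By Jensen's inequality, $\int\rho\ln\rho\,dx\ge0$. On $[t_0,t_0+T]$ we have $\rho\ge1/C$ and $|\theta-1|\le\frac12$. Therefore
\begin{equation}\label{L2}
\|\theta(t)-1\|_2+\|K(t)\|_2\le C\varpi\qquad(t_0\le t\le t_0+T).
\end{equation}
The constant here depends neither on $L$ nor on the number of previous continuations.

Let $I\subset[t_0+1,t_0+T]$ be the interval given by Lemma \ref{decay}. With $a,b$ as in (\ref{heat}), put $Z=aK_t+bK_x$, so that
\[
K_{xx}=Z+\ve c^3\F .
\]
Corollary \ref{local} gives $\int_I\TV(Z)\,dt\le CC_*\eta$. So we can choose $\tau\in I$ such that the last identity holds at time $\tau$, with $\|\F(\tau)\|_1\le C$, and
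\[
\TV(h(\tau))+\TV(U(\tau))\le1\le M,\qquad\TV(Z(\tau))\le CC_*\eta .
\]

Let $j_d$ be a mollifier of width $d\in(0,1)$. At time $\tau$,
\[
Z=(Z-Z*j_d)+K*j_d''-(\ve c^3\F)*j_d .
\]
Hence, by (\ref{L2}) and $\ve\le\varpi$,
\[
\TV(K_x(\tau))\le\|Z(\tau)\|_1+C\ve\le C\big(d\,C_*\eta+d^{-2}\varpi\big).
\]
Since $\theta_x=K_x/\chi(\theta)$ and $\|\theta-1\|_\infty\le\|\theta-1\|_2+\TV(\theta_x)$, we conclude that
\[
\ve+\|\theta(\tau)-1\|_\infty+\TV(\theta_x(\tau))\le C_1\big(d\,C_*L+d^{-2}\big)\varpi ,
\]
where $C_1\ge1$ is independent of $d$ and $L$.

Take $d=1/(2C_1C_*)$, and then $L\ge2C_1d^{-2}$. The right-hand side is then at most $L\varpi=\eta$. Finally, take $\delta_0$ so small that every $\eta\le L\delta_0$ is admissible in Section 3. Then (\ref{data}) holds at time $\tau$.

We discard the solution after $\tau$ and repeat the argument with $t_0=\tau$. Each repetition advances the time by at least $1$, and the constants do not change. This gives a global entropy solution, and (\ref{bounds}) follows from Corollary \ref{local}. It also follows that $(\rho,u,\theta)$ is uniformly Lipschitz in time with values in $L^1$, and that $\theta_t$ is bounded in $L^2((t,t+1)\times\T)$ uniformly in $t$.

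It remains to prove (\ref{asym}). Let $s_k\to\infty$. By the bounds just obtained, a subsequence of the translates $(\rho,u,\theta)(s_k+\cdot,\cdot)$ converges in $C([0,1];L^1)$, and the temperatures converge uniformly. The limit, again denoted by $(\rho,u,\theta)$, is a solution of (\ref{EF}) of bounded variation. It satisfies (\ref{norm}) at each time, and $\theta_t\in L^2$. By (\ref{energy}), it has $\theta_x=0$.

For a bounded $BV$ solution of the first two equations of (\ref{EF}) with $\rho$ bounded below,
\[
(\tfrac12\rho u^2)_t+(\tfrac12\rho u^3+pu)_x=\bar p\,u_x
\]
as measures, where $\bar p=p$ off the jump set. Off the jump set this follows from the chain rule for $BV$ functions \cite[Theorem 3.96]{AFP}. On the jump set it follows from the Rankine--Hugoniot conditions, as for $d_3$ in (\ref{d}).

The energy equation for the limit therefore reduces to
\[
\rho\theta_t+\ve\bar p\,u_x=0 .
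\]
Since $\bar p>0$, the measure $u_x$ is absolutely continuous, and $u_x=-\theta_t/(\ve\theta)$ is independent of $x$. By periodicity $u_x=0$, and so $u=0$ by (\ref{norm}). The momentum equation now gives $\rho_x=0$, and (\ref{norm}) gives $\rho=\theta=1$.

The limit does not depend on the sequence $s_k$, so (\ref{asym}) holds. Theorem \ref{main} is proved. \qed

\end{document}
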